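\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\tO}{\widetilde O}

\title{Nearly optimal local partitions in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every graph has a cut in which each vertex has at least half of its neighbours on the opposite side, but in the $\LOCAL$ model of distributed computing it can take $\Omega(\sqrt n)$ rounds to find one. Chang and Dolatabadi recently showed that polylogarithmically many rounds suffice, regardless of the degrees, if ``half'' is replaced by any constant less than $1/4$.

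We close the gap between these results: every constant less than $1/2$ can be achieved in $O(\log^3n)$ rounds with randomness, and in $\tO(\log^4n)$ rounds without. We also give polylogarithmic algorithms for defective list colouring, under the natural existence condition with a factor $1+\eps$ to spare, and for majority $5$-colouring of directed graphs.

These results follow from a general theorem about sums of local cost functions. Its proof studies a random relabelling process in which each vertex pays a fee, proportional to its degree, to change its label.

\medskip
\noindent\textbf{Mathematics Subject Classification: }68W15, 05C85, 05C15
\end{abstract}

\section{Introduction}

In a maximum cut of a finite graph, no vertex can gain by changing sides, so every vertex has at least half of its neighbours across the cut. Cuts with this property are called \emph{locally maximum}. This is the simplest instance of a standard method, going back at least to Lov\'asz~\cite{Lov66}: to satisfy a constraint at every vertex, minimise a suitable potential function. For example:
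\begin{itemize}
\item Minimising the number of monochromatic edges gives a $k$-colouring in which each vertex $v$ shares its colour with at most $\deg(v)/k$ neighbours.
\item Adding a term for each vertex to the potential allows the permitted number of such neighbours to depend on both the vertex and the colour.
\item Weighting the arcs of a directed graph by a Perron--Frobenius eigenvector gives colourings in which each vertex shares its colour with few of its out-neighbours.
\end{itemize}
In each case the constraints are local, but the proof is not: repairing one vertex may break another, and so on across the whole graph. In this paper we show that if the constraints are relaxed by an arbitrarily small amount, then each vertex can choose its colour by looking only a polylogarithmic distance around itself. We first describe the model and what was previously known.

We work in Linial's $\LOCAL$ model~\cite{Lin92}. The vertices of an $n$-vertex graph are processors, which know $n$ and have distinct $O(\log n)$-bit identifiers. In each \emph{round}, every vertex exchanges messages with its neighbours. Message size and local computation are unrestricted, and the complexity of an algorithm is its number of rounds. Randomised algorithms use private random bits and must succeed whp\footnote{Here ``whp'' means with probability at least $1-n^{-c}$, for an arbitrary fixed $c$ on which implicit constants may depend. The notation $\tO$ hides factors polynomial in $\log\log n$. The \emph{diameter} of a vertex set is always measured in the whole graph.}. We write $\Delta$ for the maximum degree.

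\subsection{Locally balanced cuts}

Balliu, Boudier, d'Amore, Kuhn, Olivetti, Schmid and Suomela~\cite{BBD} showed that a locally maximum cut can be found in $O(\Delta^2\log^6n)$ rounds by a randomised algorithm, and in $\Delta^2\cdot\tO(\log^8n)$ rounds deterministically. They also proved that $\Omega(\min\{\Delta,\sqrt n\})$ rounds are necessary. So, there is no polylogarithmic algorithm for general graphs.

This led Chang and Dolatabadi~\cite{CD} to study a relaxation. A cut is \emph{$\alpha$-locally balanced} if every vertex $v$ has at least $\alpha\deg(v)$ neighbours on the opposite side. They proved that for each constant $\alpha<1/4$, such a cut can be found in $O(\log^2n)$ randomised or $\tO(\log^2n)$ deterministic rounds, with no dependence on $\Delta$. As they observe, it follows from work of Balliu, Hirvonen, Lenzen, Olivetti and Suomela~\cite{BHLOS} that for every constant $\alpha>0$ one needs $\Omega(\log n)$ deterministic and $\Omega(\log\log n)$ randomised rounds. This leaves the following question.

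\begin{question}\label{q:main}
For which constants $\alpha\in[1/4,1/2)$ can an $\alpha$-locally balanced cut be found in polylogarithmically many rounds, in every graph?
\end{question}

The constant $1/4$ in \cite{CD} is a product of two factors of $1/2$. Their method forms clusters of small diameter in which each vertex keeps nearly half of its relevant neighbours, and then takes a locally maximum cut in each cluster. They show that the first factor cannot be improved. For $\alpha\ge1/4$, we know of no earlier bound better than those for $\alpha=1/2$.

\subsection{Defective list colourings}

Suppose that each vertex $v$ has a nonempty list $L(v)$ of colours, and an integer $d_v(c)\ge0$ for each $c\in L(v)$. A \emph{defective list colouring} gives each $v$ a colour $c\in L(v)$ which appears on at most $d_v(c)$ of its neighbours. A potential argument shows that such a colouring exists whenever
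\begin{equation}\label{eq:existence}
\sum_{c\in L(v)}(d_v(c)+1)>\deg(v)\qquad\text{for every }v.
\end{equation}
Fuchs and Kuhn~\cite{FK23} introduced this problem to distributed computing, as a common generalisation of list colouring and defective colouring. Finding a locally maximum cut is the special case with two colours and $d_v(c)=\lfloor\deg(v)/2\rfloor$. So, \eqref{eq:existence} alone is not enough for a polylogarithmic algorithm, and it is natural to ask how much room is needed.

\subsection{Directed graphs}

A colouring of a digraph is \emph{$\eta$-majority} if each vertex $v$ shares its colour with at most $\eta\deg^+(v)$ of its out-neighbours; when $\eta=1/2$ we call it a \emph{majority colouring}. Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} proved that every digraph has a majority $4$-colouring. Gir\~ao, Kittipassorn and Popielarz~\cite{GKP}, and independently Knox and \v S\'amal~\cite{KS}, extended this using eigenvector weights. In particular, it is shown in \cite{KS} that every digraph has a $(2/k)$-majority colouring from any lists of size $k$. These proofs use either a greedy pass through the whole vertex set or a global optimisation.

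\subsection{Results}

Our first result answers Question~\ref{q:main}: every constant $\alpha<1/2$ is achievable.

\begin{theorem}\label{thm:cut}
For any $\eps\in(0,1/2)$, a $(1/2-\eps)$-locally balanced cut of any $n$-vertex graph can be found in $O(\eps^{-1}\log^3n)$ rounds whp, and in $\eps^{-1}\cdot\tO(\log^4n)$ rounds deterministically. Moreover, the size of this cut is at least $1-\eps$ times the size of a maximum cut.
\end{theorem}

Here and below, $\eps$ may depend on $n$. If $\eps<1/(2\Delta)$, then a $(1/2-\eps)$-locally balanced cut is locally maximum. The lower bound of \cite{BBD} therefore shows that the factor $\eps^{-1}$ is best possible, up to polylogarithmic factors, for all $\eps\ge n^{-1/2}$.

Second, any constant amount of room in \eqref{eq:existence} is enough.

\begin{theorem}\label{thm:list}
Let $\eps\in(0,1]$ and $Q\ge2$. Suppose that all lists are contained in $\{1,\dots,Q\}$, and that
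\[\sum_{c\in L(v)}(d_v(c)+1)\ge(1+\eps)\deg(v)\qquad\text{for every }v.\]
Then a defective list colouring can be found in $O(\eps^{-2}\log^3Q\,\log^3n)$ rounds whp, provided $Q\le n^{O(1)}$, and in $\eps^{-2}\log^3Q\cdot\tO(\log^4n)$ rounds deterministically.
\end{theorem}

For example, take $L(v)=\{1,\dots,k\}$ and $d_v(c)=\lfloor(1+\eps)\deg(v)/k\rfloor$. For any $k\le n$ and constant $\eps$, we obtain in polylogarithmic time a $k$-colouring in which each $v$ shares its colour with at most $(1+\eps)\deg(v)/k$ neighbours.

Third, we nearly match the bound $2/k$ for digraphs. Messages may be sent in both directions along an arc.

\begin{theorem}\label{thm:digraph}
Let $\eps\in(0,1]$, and give each vertex of an $n$-vertex digraph a list of $k$ colours. Then a $(2/k+\eps)$-majority colouring from these lists can be found in $O(\eps^{-1}\log^3n)$ rounds whp, and in $\eps^{-1}\cdot\tO(\log^4n)$ rounds deterministically. In particular, a majority $5$-colouring can be found in $O(\log^3n)$ rounds whp.
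\end{theorem}

All three theorems follow from one general result, for which we need some terminology.

\begin{definition}\label{def:cost}
Let $G=(V,E)$ be a graph, and give each vertex $v$ a finite nonempty set $\Sigma_v$ of labels. A \emph{labelling} is an element $x\in\prod_v\Sigma_v$. A \emph{local cost function} is a finite sum $H=\sum_eh_e$ of \emph{terms}. Each term $e$ has a \emph{weight} $w_e\ge1$ and a \emph{support}, which is a nonempty set of pairwise adjacent vertices (possibly a single vertex). The value $h_e(x)$ lies in $[0,w_e]$ and depends only on the labels on the support.

Let $w(v)$ be the total weight of the terms whose support contains $v$, and put
\[\vol(A)=\sum_{v\in A}w(v),\qquad\rho(x,y)=\vol(\{v:x_v\ne y_v\}).\]
A labelling $x$ is \emph{$\theta$-stable} if $H(y)\ge H(x)-\theta\rho(x,y)$ for every labelling $y$.
\end{definition}

If $w(v)=0$ then the label of $v$ is irrelevant, so we assume that $|\Sigma_v|=1$. Thus $\rho$ is a metric, and all its nonzero values are at least $1$. Each vertex is given its label set and the terms whose support contains it.

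\begin{theorem}\label{thm:general}
Fix a constant $C$, and let $\eps\in(0,1]$. For any local cost function on an $n$-vertex graph with $\vol(V)\le n^C$, an $\eps$-stable labelling can be found in $O(\eps^{-1}\log^3n)$ rounds whp, and in $\eps^{-1}\cdot\tO(\log^4n)$ rounds deterministically.
\end{theorem}

The bounds do not depend on the degrees or on the number of labels. Note also that stability concerns all sets of vertices, and not just single vertices. Our applications mostly use the single-vertex case, but the stronger property is what makes the proof work.

\begin{remark}
The same bounds, multiplied by $r$, hold if the supports are only required to have diameter at most $r$: apply Theorem~\ref{thm:general} to the $r$th power of $G$.
\end{remark}

\subsection{Further directions}

Theorem~\ref{thm:cut} determines which $\alpha$ admit a polylogarithmic algorithm, but it does not determine the power of $\log n$. For $\alpha<1/4$ the algorithms of \cite{CD} are faster than ours.

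\begin{question}
For constant $\alpha<1/2$, can an $\alpha$-locally balanced cut be found in $O(\log^2n)$ rounds?
\end{question}

Our algorithms make full use of the $\LOCAL$ model, since they gather large subgraphs and solve optimisation problems on them by exhaustive search. We say nothing about short messages or efficient local computation. We also do not know whether a majority $4$-colouring of a digraph can be found in polylogarithmically many rounds.

\section{Outline of the paper and proofs}\label{sec:outline}

Most of the work is in Theorem~\ref{thm:general}. It is easy to find a labelling whose cost is close to the minimum: divide the graph into clusters of small diameter with few edges between them, and optimise in each cluster. However, this only satisfies \emph{most} vertices. If we keep reoptimising in new clusters then the cost keeps falling, but each batch of changes can upset vertices that were previously satisfied.

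\subsection{Paying to move}

To limit this effect, we charge a fee of $\theta w(v)$ for changing the label of $v$. The \emph{gap} $g_\theta(x)$ is the largest profit that can be made from $x$, after paying the fees, by relabelling any set of vertices. So $x$ is $\theta$-stable precisely when its gap is zero. Because the fees obey the triangle inequality, a most profitable move leads to a $\theta$-stable labelling. This is the observation behind Ekeland's variational principle~\cite{Eke74}.

\subsection{A random process}

A most profitable move cannot be found locally, but it can be approximated. Suppose that we raise the rate from $\theta$ to $\theta+\delta$. A move that is still profitable at the higher rate has volume at most $g_\theta(x)/\delta$. If we choose random clusters which miss each vertex with probability at most $\delta/2$, then carrying out only the part of this move inside the clusters loses at most $g_\theta(x)/2$ in expectation. So one batch of moves halves the expected gap, at the price of a slightly higher rate. After $O(\log n)$ batches the gap is small enough to be removed by one last increase in the rate.

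The plan of repeatedly applying the clustering of Miller, Peng and Xu~\cite{MPX}, while slowly raising the gain per unit size demanded of a move, is due to Balliu et al.~\cite{BBD}, whose bounds depend polynomially on $\Delta$. We measure the size of a move by its volume, and we follow the single quantity $g_\theta$ through the process. With these choices the maximum degree never enters.

\subsection{A deterministic process}

For the deterministic algorithm we add the terms of $H$ in $O(\log n)$ batches, and restore stability after each batch by a most profitable move at a slightly higher rate. A ball-growing argument shows that the volume of this move decays exponentially with the distance from the new terms. We can therefore schedule the batches with a network decomposition, in the usual way (see \cite{GKM17}).

\subsection{Organisation}

Section~\ref{sec:lemmas} collects some basic properties of the gap. The randomised and deterministic parts of Theorem~\ref{thm:general} are proved in Sections~\ref{sec:random} and~\ref{sec:deterministic}. In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:cut}, \ref{thm:list} and~\ref{thm:digraph}.

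\section{Key lemmas on stability}\label{sec:lemmas}

Fix a local cost function, with its metric $\rho$. In this section $H$ may be the sum of any subfamily of the terms, with $\rho$ still defined using all of them. For $\theta\ge0$, put
\[g_\theta(x)=\max_y\big(H(x)-H(y)-\theta\rho(x,y)\big).\]
Taking $y=x$ shows that $g_\theta(x)\ge0$, with equality if and only if $x$ is $\theta$-stable.

\begin{fact}\label{fact:basic}
For all labellings $x,y$ and all $\theta,\xi\ge0$, the following hold.
\begin{enumerate}
\item $|H(x)-H(y)|\le\rho(x,y)$.
\item If $g_\theta(x)\le\xi$, then $x$ is $(\theta+\xi)$-stable.
\end{enumerate}
\end{fact}

\begin{proof}
A term $e$ changes by at most $w_e$, and only if its support contains a vertex where $x$ and $y$ differ. This gives (1). For (2), every $y\ne x$ has $\rho(x,y)\ge1$, so $H(x)-H(y)\le\theta\rho(x,y)+\xi\le(\theta+\xi)\rho(x,y)$.
\end{proof}

Given a current labelling $x$, we write
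\[F_{x,\theta}(y)=H(y)+\theta\rho(x,y)\]
for the cost of $y$, including the fees for moving there from $x$. The next lemma says that approximately minimising this function gives a small gap.

\begin{lemma}\label{lem:ekeland}
For all labellings $x,y$ we have $g_\theta(y)\le F_{x,\theta}(y)-\min F_{x,\theta}$. In particular, every minimiser of $F_{x,\theta}$ is $\theta$-stable.
\end{lemma}

\begin{proof}
For any $z$, the triangle inequality gives $\rho(y,z)\ge\rho(x,z)-\rho(x,y)$. Hence
\[H(y)-H(z)-\theta\rho(y,z)\le F_{x,\theta}(y)-F_{x,\theta}(z)\le F_{x,\theta}(y)-\min F_{x,\theta}.\qedhere\]
\end{proof}

Say that a family of vertex sets is \emph{separated} if its members are disjoint and no edge joins two different members. Optimisation over such a family can be done in parallel.

\begin{lemma}\label{lem:parallel}
Let $\mathcal C$ be a separated family of sets of diameter at most $D$, where $D\ge1$. Suppose that each vertex knows its label in $x$ and which set (if any) it belongs to. Then in $O(D)$ rounds one can find a labelling which minimises $F_{x,\theta}$ among the labellings that agree with $x$ outside $\bigcup\mathcal C$.
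\end{lemma}

\begin{proof}
Let $y$ be such a labelling. For $A\in\mathcal C$, let $y^A$ agree with $y$ on $A$ and with $x$ elsewhere. A support consists of pairwise adjacent vertices, so it meets at most one member of $\mathcal C$. Therefore
\[F_{x,\theta}(y)-H(x)=\sum_{A\in\mathcal C}\big(F_{x,\theta}(y^A)-H(x)\big).\]
The summand for $A$ depends only on the terms meeting $A$, the labels of $x$ on their supports, and the restriction of $y$ to $A$. Each vertex of $A$ can gather the required data in $O(D)$ rounds and minimise this summand, with ties broken by a fixed rule.
\end{proof}

If $\eps<1/n$ then Theorem~\ref{thm:general} is trivial, because in $O(n)=O(\eps^{-1})$ rounds each component can be gathered and a minimiser of $H$ computed. So, in the next two sections we assume that $\eps\ge1/n$, and we write $M=n^C$ for the upper bound on $\vol(V)$.

\section{A random relabelling process}\label{sec:random}

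In this section we prove the randomised part of Theorem~\ref{thm:general}.

\subsection{Random clusters}

We use the following standard form of the clustering of Miller, Peng and Xu~\cite{MPX}, and include the proof for completeness.

\begin{lemma}\label{lem:MPX}
Let $\beta\in(0,1)$ and $r=(4/\beta)\ln(2n/\beta)$. In $O(r)$ rounds one can generate a random separated family $\mathcal C$ of sets of diameter at most $2r$, such that $\Pr[v\notin\bigcup\mathcal C]\le\beta$ for every vertex $v$.
\end{lemma}

\begin{proof}
Each vertex $u$ independently samples an exponential random variable $X_u$ with rate $\beta/4$. The \emph{centre} of $v$ is the vertex $u$ maximising $\min(X_u,r)-\dist(u,v)$, with ties broken by identifiers. Since $u=v$ gives a nonnegative value, the centre is within distance $r$ of $v$, and can be found in $O(r)$ rounds. Let $A_u$ be the set of vertices $v$ such that $v$ and all its neighbours have centre $u$. The nonempty sets $A_u$ form a separated family $\mathcal C$ of sets of diameter at most $2r$.

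Now fix $v$. For $u$ in the component of $v$, let $Z_u=X_u-\dist(u,v)$ and $m_u=\max_{u'\ne u}Z_{u'}$. For every real $s$ we have $\Pr[X_u>s+2]\ge e^{-\beta/2}\Pr[X_u>s]$. Conditioning on all variables other than $X_u$, we deduce that
\[\Pr[Z_u>m_u+2]\ge e^{-\beta/2}\,\Pr[Z_u>m_u].\]
Almost surely, exactly one of the events $Z_u>m_u$ occurs. So with probability at least $e^{-\beta/2}\ge1-\beta/2$, some $Z_u$ exceeds all the others by more than $2$. Also, with probability at least $1-ne^{-\beta r/4}=1-\beta/2$, none of the exponential variables exceeds $r$. Passing from $v$ to a neighbour changes each distance by at most $1$, so if both these events occur then $v\in A_u$.
\end{proof}

\subsection{Halving the gap}

The next lemma describes one step of the process.

\begin{lemma}\label{lem:halving}
Let $x$ be a labelling, let $\theta\ge0$ and $\delta>0$, and write $F=F_{x,\theta+\delta}$. Let $S$ be a random vertex set with $\Pr[v\notin S]\le\delta/2$ for every $v$. If $x'$ minimises $F$ among the labellings that agree with $x$ outside $S$, then
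\[\E\,g_{\theta+\delta}(x')\le g_\theta(x)/2.\]
\end{lemma}

\begin{proof}
Fix a minimiser $z$ of $F$ among all labellings; note that $z$ does not depend on $S$. Since $F(z)\le F(x)=H(x)$, we have
\begin{equation}\label{eq:volume}
\delta\rho(x,z)\le H(x)-H(z)-\theta\rho(x,z)\le g_\theta(x).
\end{equation}
Let $z'$ agree with $z$ on $S$ and with $x$ elsewhere. Then $\rho(x,z')\le\rho(x,z)$, and $H(z')\le H(z)+\rho(z,z')$ by Fact~\ref{fact:basic}(1). By the choice of $x'$, it follows that
\[F(x')\le F(z')\le F(z)+\rho(z,z').\]
So Lemma~\ref{lem:ekeland} gives $g_{\theta+\delta}(x')\le\rho(z,z')$. Finally, $z$ and $z'$ differ at $v$ precisely when $z_v\ne x_v$ and $v\notin S$. Hence $\E\,\rho(z,z')\le(\delta/2)\rho(x,z)$, which is at most $g_\theta(x)/2$ by \eqref{eq:volume}.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:general}, randomised part]
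Fix $c>0$, and let
\[T=\lceil\log_2(2Mn^c/\eps)\rceil=O(\log n),\qquad\delta=\frac{\eps}{2T}.\]
Start with an arbitrary labelling $x^0$. Since $0\le H\le\vol(V)\le M$, we have $g_0(x^0)\le M$. For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item Using fresh randomness, generate a family $\mathcal C_t$ by Lemma~\ref{lem:MPX} with $\beta=\delta/2$.
\item Using Lemma~\ref{lem:parallel}, find a labelling $x^t$ which minimises $F_{x^{t-1},t\delta}$ among the labellings that agree with $x^{t-1}$ outside $\bigcup\mathcal C_t$.
\end{enumerate}
Each step takes $O(\delta^{-1}\log(n/\delta))=O(\eps^{-1}\log^2n)$ rounds, so the total is $O(\eps^{-1}\log^3n)$.

Applying Lemma~\ref{lem:halving} conditionally on $x^{t-1}$, we see that $\E\,g_{t\delta}(x^t)\le\frac12\E\,g_{(t-1)\delta}(x^{t-1})$. Therefore
\[\E\,g_{\eps/2}(x^T)\le2^{-T}M\le\frac{\eps}{2n^c}.\]
By Markov's inequality, $g_{\eps/2}(x^T)\le\eps/2$ with probability at least $1-n^{-c}$. In this case $x^T$ is $\eps$-stable, by Fact~\ref{fact:basic}(2).
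\end{proof}

\section{A deterministic relabelling process}\label{sec:deterministic}

In this section we prove the deterministic part of Theorem~\ref{thm:general}. Throughout, $\rho$ is defined using all the terms of the given cost function.

\subsection{Repairs are local}

First, we show that when new terms are added to a stable instance, stability can be restored nearby.

\begin{lemma}\label{lem:repair}
Let $H_0$ be the sum of some of the terms, and let $H_1$ be obtained from $H_0$ by adding further terms, whose supports lie in a set $U$. Let $\delta\in(0,1]$ and $R=\lceil(2/\delta)\ln(2M)\rceil$. Suppose that $x$ is $\theta$-stable for $H_0$, and that $y$ minimises $H_1(y)+(\theta+\delta)\rho(x,y)$. Then $x$ and $y$ agree at every vertex whose distance from $U$ exceeds $R$.
\end{lemma}

\begin{proof}
Let $B=\{v:x_v\ne y_v\}$. For $j\ge1$, let $B_j=\{v\in B:\dist(v,U)\ge j\}$ and $b_j=\vol(B_j)$. Fix $j\ge1$. Let $y^{\mathrm{far}}$ be obtained from $x$ by making the changes on $B_j$ only, and let $y^{\mathrm{near}}$ be obtained by making the changes on $B\setminus B_j$ only.

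Since $\rho(x,y^{\mathrm{near}})=\rho(x,y)-b_j$, the minimality of $y$ gives
\[H_1(y^{\mathrm{near}})-H_1(y)\ge(\theta+\delta)b_j.\]
Since $B_j$ is disjoint from $U$, the new terms take the same values at $y^{\mathrm{far}}$ and at $x$. So the stability of $x$ gives
\[H_1(y^{\mathrm{far}})-H_1(x)=H_0(y^{\mathrm{far}})-H_0(x)\ge-\theta b_j.\]
Adding these inequalities, we obtain
\begin{equation}\label{eq:split}
\delta b_j\le H_1(y^{\mathrm{near}})+H_1(y^{\mathrm{far}})-H_1(x)-H_1(y).
\end{equation}
Consider the contribution of a term $e$ to the right-hand side. If the support of $e$ misses $B_j$, then on this support $y^{\mathrm{near}}=y$ and $y^{\mathrm{far}}=x$, so the contribution is zero. Similarly, it is zero if the support misses $B\setminus B_j$. Otherwise the contribution is at most $2w_e$. In this last case the support contains a vertex of $B_j$ which is adjacent to a vertex at distance less than $j$ from $U$, and which therefore lies in $B_j\setminus B_{j+1}$.

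It follows from \eqref{eq:split} that $\delta b_j\le2(b_j-b_{j+1})$, or equivalently that $b_{j+1}\le(1-\delta/2)b_j$. Hence $b_{R+1}\le e^{-\delta R/2}M\le1/2$. Every vertex of $B$ has $w(v)\ge1$, so $B_{R+1}$ is empty.
\end{proof}

\subsection{Scheduling the repairs}

We need the following network decomposition theorem of Ghaffari and Grunau~\cite{GG24}.

\begin{theorem}\label{thm:ND}
There is a deterministic $\LOCAL$ algorithm which, in $\tO(\log^2n)$ rounds, partitions the vertices of any $n$-vertex graph into clusters of diameter $O(\log n)$ and assigns each cluster a class in $\{1,\dots,q\}$, where $q=q(n)=O(\log n)$, so that no edge joins two different clusters in the same class.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}, deterministic part]
Let $q$ be as in Theorem~\ref{thm:ND}, let $\delta=\eps/q$, and let $R$ be as in Lemma~\ref{lem:repair}. Put $K=2R+3=O(\eps^{-1}\log^2n)$. Apply Theorem~\ref{thm:ND} to the $K$th power of $G$, which takes $K\cdot\tO(\log^2n)$ rounds in $G$. The resulting clusters have diameter $O(K\log n)$ in $G$, and different clusters in the same class are at distance more than $K$.

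Give each term the class of the vertex with least identifier in its support. Let $H_i$ be the sum of the terms of class at most $i$, so that $H_0=0$ and $H_q=H$. For each $i=0,\dots,q$ we find a labelling $x^i$ which is $i\delta$-stable for $H_i$. Any labelling will do for $x^0$.

Suppose that we have $x^{i-1}$, and let $F(y)=H_i(y)+i\delta\rho(x^{i-1},y)$. Let $\mathcal C_i$ consist of the radius-$(R+1)$ neighbourhoods of the clusters of class $i$. Two of these neighbourhoods are at distance at least $K+1-2(R+1)=2$, so $\mathcal C_i$ is separated, and its members have diameter $O(K\log n)$.

The support of each term of class $i$ lies within distance $1$ of a cluster of class $i$. By Lemma~\ref{lem:repair}, every minimiser of $F$ therefore agrees with $x^{i-1}$ outside $\bigcup\mathcal C_i$. So, Lemma~\ref{lem:parallel} finds a minimiser $x^i$ of $F$ among \emph{all} labellings, in $O(K\log n)$ rounds. By Lemma~\ref{lem:ekeland}, $x^i$ is $i\delta$-stable for $H_i$.

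The final labelling $x^q$ is $\eps$-stable for $H$. The total number of rounds is $K\cdot\tO(\log^2n)+O(qK\log n)=\eps^{-1}\cdot\tO(\log^4n)$.
\end{proof}

\section{Cuts, lists and directed graphs}\label{sec:applications}

We now deduce our remaining theorems from Theorem~\ref{thm:general}.

\subsection{Locally balanced cuts}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Use two labels, and let $H$ be the number of monochromatic edges, with one term of weight $1$ for each edge. Then $w(v)=\deg(v)$ and $\vol(V)=2|E|\le n^2$. Use Theorem~\ref{thm:general} to find an $(\eps/4)$-stable labelling $x$.

If a vertex $v$ has $m$ neighbours on the opposite side, then moving it changes $H$ by $2m-\deg(v)$. By stability this is at least $-(\eps/4)\deg(v)$, so $m\ge(1/2-\eps)\deg(v)$.

Also, comparing $x$ with a maximum cut shows that $H(x)\le\min H+\eps|E|/2$. A maximum cut has at least $|E|/2$ edges, so our cut has at least $1-\eps$ times as many edges as a maximum cut.
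\end{proof}

\subsection{Defective list colourings}

Using the colours themselves as labels would give an error for each colour in a list, and these errors would add up. Instead we choose each colour one binary digit at a time. This recursive splitting of the colour space is a technique of Kuhn~\cite{Kuh20}, also used in \cite{FK23}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $\ell=\lceil\log_2Q\rceil$ and $\eta=\eps/(4\ell)\le1/4$. Put $a_v(c)=d_v(c)+1$ for $c\in L(v)$, and $a_v(c)=0$ for all other $c\in\{1,\dots,2^\ell\}$.

The algorithm has $\ell$ stages. For $0\le j\le\ell$, divide $\{1,\dots,2^\ell\}$ into $2^j$ intervals of equal length. After stage $j$, each vertex $v$ will have chosen one of these intervals $I_v$. Write $A_v=\sum_{c\in I_v}a_v(c)$, and let $D_v$ be the number of neighbours $u$ of $v$ with $I_u=I_v$. We maintain the property that
\begin{equation}\label{eq:invariant}
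A_v>0\qquad\text{and}\qquad D_v\le\frac{(1+2\eta)^j}{1+\eps}\,A_v\qquad\text{for every }v.
\end{equation}
For $j=0$ this holds by assumption.

Suppose that \eqref{eq:invariant} holds for some $j<\ell$. Split $I_v$ into a lower half $I_v^0$ and an upper half $I_v^1$, and let $p_v(s)=\sum_{c\in I_v^s}a_v(c)/A_v$, so that $p_v(0)+p_v(1)=1$. Let $\Sigma_v=\{s\in\{0,1\}:p_v(s)\ge\eta\}$, which is nonempty. (If $D_v=0$, we keep just one of these labels.) Define a local cost function with the following terms.
\begin{itemize}
\item For each edge $uv$ with $I_u=I_v$, there is a term of weight $1$, which equals $1$ if $x_u=x_v$ and $0$ otherwise.
\item For each vertex $v$ with $D_v\ge1$, there is a term of weight $D_v$, which equals $(1-p_v(x_v))D_v$.
\end{itemize}
Then $w(v)=2D_v$, so $\vol(V)\le2n^2$. Use Theorem~\ref{thm:general} to find an $\eta^2$-stable labelling $x$, and replace each $I_v$ by $I_v^{x_v}$.

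To check \eqref{eq:invariant}, fix $v$ and let $p=p_v(x_v)\ge\eta$. Let $m$ be the number of neighbours of $v$ with the same old interval and the same label as $v$. The new values of $A_v$ and $D_v$ are $pA_v>0$ and $m$, so it suffices to prove that $m\le(1+2\eta)pD_v$. This is trivial if $D_v=0$, so assume that $D_v\ge1$.

If $|\Sigma_v|=1$, then $p>1-\eta$, and $m\le D_v\le pD_v/(1-\eta)\le(1+2\eta)pD_v$. If $|\Sigma_v|=2$, then switching the label of $v$ changes the cost by
\[\big((D_v-m)+pD_v\big)-\big(m+(1-p)D_v\big)=2(pD_v-m).\]
By stability this is at least $-2\eta^2D_v$, so $m\le(p+\eta^2)D_v\le(1+\eta)pD_v$. In both cases \eqref{eq:invariant} is preserved.

After stage $\ell$, each $I_v$ consists of a single colour $c$, and $c\in L(v)$ because $A_v>0$. Since $(1+2\eta)^\ell\le e^{\eps/2}<1+\eps$, we have $D_v<A_v=d_v(c)+1$. So, this is a defective list colouring.

We have made $\ell$ calls to Theorem~\ref{thm:general}, each with accuracy $\eta^2=\eps^2/(16\ell^2)$, which gives the claimed numbers of rounds. In the randomised case $\ell=O(\log n)$, so whp all the calls succeed.
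\end{proof}

\subsection{Directed graphs}

We follow the weighting argument of \cite{GKP,KS}, replacing the eigenvector by a truncated series which can be computed locally.

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
If $\eps<1/n$, we can gather each component and use the $(2/k)$-majority colouring provided by \cite{KS}. So assume that $\eps\ge1/n$. Let $\eta=\eps/4$ and $\lambda=1/(1+\eta)$, and choose $J=O(\eps^{-1}\log n)$ with $\lambda^{J+1}n\le1$.

Let $P$ be the matrix with $P_{uv}=1/\deg^+(u)$ if $uv$ is an arc, and $P_{uv}=0$ otherwise. Writing $\mathbf1$ for the all-ones row vector, put
\[\pi=\sum_{j=0}^J\lambda^j\,\mathbf1P^j.\]
Each vertex $v$ can compute $\pi_v$ in $O(J)$ rounds. The row sums of $P$ are at most $1$, so every entry of $\mathbf1P^j$ is at most $n$. Hence $1\le\pi_v\le n/(1-\lambda)\le8n^2$, and entrywise we have
\begin{equation}\label{eq:subeigen}
\lambda\,\pi P=\pi-\mathbf1+\lambda^{J+1}\,\mathbf1P^{J+1}\le\pi.
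\end{equation}

Use the lists as label sets. For each arc $uv$, introduce a term of weight $n\pi_u/\deg^+(u)\ge1$, which equals its weight if $u$ and $v$ have the same colour and is zero otherwise. Then $\vol(V)\le16n^4$, so we may use Theorem~\ref{thm:general} to find an $\eta$-stable colouring $x$.

Consider a vertex $v$ with $\deg^+(v)\ge1$. By \eqref{eq:subeigen},
\[w(v)=n\pi_v+n(\pi P)_v\le(2+\eta)n\pi_v.\]
For a colour $c$, let $m(c)$ be the total weight of the arcs incident to $v$ whose other end has colour $c$. Some colour $c$ in the list of $v$ has $m(c)\le w(v)/k$. Recolouring $v$ with $c$ changes the cost by $m(c)-m(x_v)$, so stability gives $m(x_v)\le(1/k+\eta)w(v)$.

Each out-neighbour of $v$ with colour $x_v$ contributes at least $n\pi_v/\deg^+(v)$ to $m(x_v)$. The proportion of such out-neighbours is therefore at most $(1/k+\eta)(2+\eta)\le2/k+4\eta=2/k+\eps$, as required. For the final assertion, take $k=5$ and $\eps=1/10$.
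\end{proof}

\end{document}
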